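\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\tk}{\widetilde{k}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Beurling's theorem for $\Po^t(\mu)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Beurling's theorem, every shift invariant subspace of the Hardy space has a single generator. Conway and Yang asked if the same is true in every analytic $\Po^t(\mu)$ space for which $\mu$ has mass on the unit circle. We show that it is not, and for $1<t<\infty$ we characterize the measures for which it is. Let $k(z)$ be the logarithm of the norm of evaluation at $z$, and let $\delta_r(z)$ be the amount by which the mean of $k$ over the pseudohyperbolic circle of radius $r$ about $z$ exceeds $k(z)$. All invariant subspaces of index one are singly generated if and only if the functions $\delta_r$ have harmonic majorants which tend to zero with $r$. The mere existence of harmonic majorants characterizes the spaces in which every part of a zero sequence is a zero sequence. No symmetry or regularity of $\mu$ is assumed. In particular, the answer to the question of Conway and Yang is positive for standard area weights with a general boundary weight, and negative for explicit area weights of faster decay.
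\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\mu$ be a finite positive Borel measure on the closed unit disk $\cD=\D\cup\T$, and let $\Po^t(\mu)$ be the closure of the analytic polynomials in the Lebesgue space $\Le^t(\mu)$. Throughout the article, $1<t<\infty$. Thomson's theorem \cite{Tho} reduces the study of such closures to that of irreducible pieces consisting of analytic functions. We call $\Po^t(\mu)$ \textit{analytic} if the evaluations $p\mapsto p(z)$ are bounded on it, locally uniformly in $z\in\D$, and each element of the space is determined by the resulting analytic function on $\D$. Equivalently, the space is irreducible and $\D$ is its set of analytic bounded point evaluations. The part of $\mu$ on $\T$ then has the form $w\,dm$, where $m$ is normalized Lebesgue measure.

An \textit{invariant subspace} is a closed subspace $M$ with $zM\subset M$. It is \textit{singly generated} if it equals $[f]$, the closure of the polynomial multiples of one function $f$. For the measures
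\begin{equation}\label{E:Standard}
d\mu=(1-|z|)^\alpha dA+w\,dm,\qquad \alpha>-1,
\end{equation}
with $dA$ the area measure, Malman \cite{Mal} determined when $\Po^t(\mu)$ is analytic and described $[f]$ for all bounded $f$. This extends the cyclicity theorem of Korenblum \cite{Kor} and Roberts \cite{Rob}. We are concerned with the other half of Beurling's theory, namely whether every invariant subspace is of the form $[f]$, and we allow $\mu$ to be arbitrary.

\subsection{The questions}
The \textit{index} of $M$ is $\dim M/zM$, and a non-zero singly generated subspace has index one. When $\mu(\T)>0$, the index is never an obstruction.

\begin{thm*}[\textbf{Aleman, Richter and Sundberg} \cite{ARS09}]
Let $\Po^t(\mu)$ be analytic and $\mu(\T)>0$. Each $f\in\Po^t(\mu)$ has the non-tangential limit $f(\zeta)$ at $\mu$-almost every $\zeta\in\T$, and each non-zero invariant subspace has index one.
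\end{thm*}

This answered a question of Conway and Yang from 1998. The next problem on their list, \cite[Problem 2.2]{CY}, is the following.

\begin{question}
If $\Po^t(\mu)$ is analytic and $\mu(\T)>0$, is every invariant subspace singly generated?
\end{question}

Akeroyd, Conway and Yang returned to the problem in \cite[Question 2.1]{ACY}. They reported it to be open even for $t=2$, and found that the available evidence pointed to a positive answer. The answer turns out to be negative, which raises a broader question that is meaningful also when $\mu(\T)=0$.

\begin{question}
In which analytic $\Po^t(\mu)$ spaces is every invariant subspace of index one singly generated?
\end{question}

\subsection{The defect associated to a space}
Set
\[ k(z):=\log\sup\big\{|f(z)|: f\in\Po^t(\mu),\ \|f\|\le1\big\},\qquad z\in\D.\]
This function is continuous and subharmonic. With $\varphi_a(z)=(a-z)/(1-\bar az)$ and $0<r<1$, write
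\[ A_ru(z):=\int_\T u(\varphi_z(r\zeta))\,dm(\zeta),\qquad \delta_r:=A_rk-k.\]
The \textit{defect} $\delta_r$ is non-negative and increases with $r$. We measure a function $d:\D\to[0,\infty)$ by
\[ \|d\|_*:=\inf\{U(0): U \text{ harmonic and } U\ge d \text{ in }\D\},\]
which is infinite if $d$ has no harmonic majorant, and we put
\[ \Df(r):=\|\delta_r\|_*.\]
By Lemma \ref{L:Berezin} below, $\Df(r)$ is finite either for all $r$ or for none.

\subsection{Main results}
Sequences in $\D$ are always counted with multiplicity, and $I(Z)$ is the subspace of functions which vanish on the sequence $Z$.

\begin{mainthm}\label{T:A}
Let $\Po^t(\mu)$ be analytic. The following are equivalent.
\begin{enumerate}[(i)]
\item Every invariant subspace of index one is singly generated.
\item Every subspace $I(Z)$ is singly generated.
\item $\lim_{r\to0}\Df(r)=0$.
\end{enumerate}
\end{mainthm}

Together with the index theorem above, this solves the problem of Conway and Yang for each individual measure.

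\begin{cor*}
Let $\Po^t(\mu)$ be analytic and $\mu(\T)>0$. All invariant subspaces of $\Po^t(\mu)$ are singly generated if and only if $\lim_{r\to0}\Df(r)=0$.
\end{cor*}

For $t=2$ we have $2k(z)=\log K_\mu(z,z)$, where $K_\mu$ is the reproducing kernel, so (iii) is a condition on curvature. By \eqref{E:Riesz} below it holds, for instance, if $(1-|z|^2)^2\partial\bar\partial\log K_\mu(z,z)$ has a harmonic majorant.

Finiteness of $\Df$ has a meaning of its own. A \textit{zero sequence} is the full sequence of zeros of a non-zero element of the space. The \textit{extra zeros} of a function $f\in M\setminus\{0\}$ are those which remain after the common zeros of $M$ have been deleted from its zero sequence.

\begin{mainthm}\label{T:B}
Let $\Po^t(\mu)$ be analytic. The following are equivalent.
\begin{enumerate}[(i)]
\item Every invariant subspace of index one contains a non-zero function without extra zeros.
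\item Every part of a zero sequence is a zero sequence.
\item $\Df(r)<\infty$ for $0<r<1$.
\end{enumerate}
\end{mainthm}

The two theorems describe different classes of measures, as we show in Section \ref{S:Gap}. Thus there are two ways in which Beurling's theorem can fail. If $\Df$ is infinite, then all candidates for a generator of some subspace have extra zeros. If $0<\Df(0+)<\infty$, the zeros can be removed, but only at the price of a singular inner factor.

\subsection{Related results and comments}

\subsubsection{Wandering subspaces}
Aleman, Richter and Sundberg proved in \cite{ARS96} that each invariant subspace $M$ of $\Po^2(dA)$ is generated by $M\ominus zM$, and Shimorin \cite{Shi} extended this to the weights $(1-|z|^2)^\alpha$, $-1<\alpha\le1$. The statement fails for large $\alpha$ by \cite{HZ}, and for all $\alpha>1$ by recent work of Lin, Xu and Yu \cite{LXY}. It can fail in the presence of boundary mass too, as shown in \cite{ACY}, but the subspace constructed there is singly generated. Our generators do not come from $M\ominus zM$.

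\subsubsection{Zero sequences}
Horowitz \cite{Hor74} proved property (ii) of Theorem \ref{T:B} for the Bergman spaces, and Pel\'aez and R\"atty\"a \cite{PR} proved it for a wider class of weights. It fails in the Fock space \cite{Zhu}. Khabibullin \cite{Kha} relates the difference between zero sequences and their parts to the difference between harmonic and subharmonic minorants, a point of view which underlies Section \ref{S:Nec}. From Horowitz \cite{Hor74, Hor77} we borrow two devices: division by canonical products of genus one, controlled by an integrated Jensen formula, and the splitting of a zero sequence into evenly distributed parts.

\subsubsection{Sources of other ideas}
Lemma \ref{L:Sparse} is a discrete form of the duality theorem for harmonic majorants in \cite{HMNT}, and part (a) of Lemma \ref{L:Sing} follows an idea from \cite{BNT}. Proposition \ref{P:Generic} exhausts a subspace by dividing out the zeros of one function. For radial measures and $t=2$, an exhaustion of this kind appears in the work of Lin, Lu and Zu \cite{LLZ}. Our proof of it uses the reflected Cauchy kernel familiar from \cite{ARS09} and \cite{ACY}. In Section \ref{S:Perm} we detect a singular factor in a smooth subdomain of $\D$, as in \cite{BBC} and \cite[Section 4]{Mal}.

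\subsection{An application to weighted area measures}
Our criterion can be checked for measures of the kind studied in \cite{KM} and \cite{Mal}.

\begin{mainthm}\label{T:C}
Let $d\mu=G\,dA+w\,dm$ with $\mu(\T)>0$.
\begin{enumerate}[(i)]
\item If $\mu$ has the form \eqref{E:Standard} and $\Po^t(\mu)$ is analytic, then every invariant subspace is singly generated.
\item Suppose that $\Po^t(\mu)$ is analytic, that $\int_\D(1-|z|)^{-N}G\,dA<\infty$ for all $N$, and that $w$ vanishes on a set of positive measure. Then some $I(Z)$ is not singly generated.
\item Let $G(z)=\exp(-(1-|z|)^{-1/2})$, and let $w$ be either the indicator function of a half-circle or $w(\zeta)=\exp(-|1-\zeta|^{-2})$. Then $\Po^t(\mu)$ is analytic, and some $I(Z)$ is not singly generated.
\end{enumerate}
\end{mainthm}

\subsection{Plan of the paper}
Section \ref{S:Maj} contains our tools for harmonic majorants. In Section \ref{S:Div} we estimate the cost of removing zeros from a function. Section \ref{S:Gen} constructs a generator when $\Df(0+)=0$, and Section \ref{S:Nec} proves the necessity of the conditions in Theorems \ref{T:A} and \ref{T:B}. Theorem \ref{T:C} is proved in Section \ref{S:Ex}.

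\section{Harmonic majorants and sparse sets}\label{S:Maj}

\subsection{Notation}
We write
\[ \ell(a)=1-|a|^2,\qquad \rho(z,a)=|\varphi_a(z)|,\qquad \Delta(a,r)=\{z:\rho(z,a)<r\},\]
and, for a point $a$ and a sequence $Y$ in $\D$,
\[ v_a(z)=\frac{\ell(a)}{1-\bar az},\qquad \widetilde v_a=v_a-\frac{\ell(a)}2,\qquad \Gamma_Y=\sum_{a\in Y}|v_a|^2.\]
From $1-\rho(z,a)^2=\ell(a)\ell(z)/|1-\bar az|^2$ one obtains the identity
\begin{equation}\label{E:ReV}
2\Re\widetilde v_a(z)=1-\rho(z,a)^2+|zv_a(z)|^2.
\end{equation}
A non-negative harmonic function $U$ is the Poisson integral $P[\tau]$ of a positive measure on $\T$. By the \textit{singular part} of $U$ we mean that of $\tau$, and $U$ is \textit{quasi-bounded} if this part is zero. We let $O_U$ be the analytic function with $|O_U|=e^{-U}$ and $O_U(0)>0$. For singular $\nu$, $S_\nu=O_{P[\nu]}$ is the usual singular inner function.

We fix the standard partition of $\D$ into dyadic Whitney boxes $Q$. On each box, $\ell(z)$, $|1-\bar az|$ and all positive harmonic functions vary by at most an absolute factor. Up to the end of Section \ref{S:NecB}, constants $C,c>0$ depend at most on $t$, unless a subscript indicates otherwise.

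\subsection{Testing on sparse sets}
A finite set $\Lambda\subset\D$ is \textit{sparse} if $\Gamma_\Lambda\le12$ on $\cD$. For sparse $\Lambda$ and $U=P[\tau]\ge0$ we have
\begin{equation}\label{E:Test}
\sum_{\lambda\in\Lambda}\ell(\lambda)U(\lambda)=\int_\T\Gamma_\Lambda\,d\tau\le12\,U(0).
\end{equation}
In particular, $\sum_\Lambda\ell(\lambda)\le12$. The quantity $|1-\bar az|$ satisfies the triangle inequality on $\cD$, and therefore
\[ \sum_{\lambda\in\Lambda}\frac{\ell(\lambda)^2}{|1-\bar\lambda a|^2|1-\bar\lambda z|^2}\le\frac{2\Gamma_\Lambda(a)+2\Gamma_\Lambda(z)}{|1-\bar az|^2}\le\frac{48}{|1-\bar az|^2}.\]
Integration or summation in $a$ gives
\begin{equation}\label{E:3G}
\begin{split}
\sum_{\lambda\in\Lambda}U(\lambda)\big(1-\rho(z,\lambda)^2\big)&\le48\,U(z),\\
\sum_{\lambda\in\Lambda}\Gamma_Y(\lambda)|v_\lambda(z)|^2&\le48\,\Gamma_Y(z).
\end{split}
\end{equation}

\begin{lem}[\textbf{Sparse Testing}]\label{L:Sparse}
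For any $d:\D\to[0,\infty)$,
\[ \|d\|_*\le2\sup\Big\{\sum_{\lambda\in\Lambda}\ell(\lambda)d(\lambda):\Lambda\text{ sparse}\Big\}.\]
\end{lem}

\begin{proof}
Let $0<b<\|d\|_*$. The non-negative harmonic functions with $U(0)\le b$ form a compact convex set. Hence there is a finite set $F$ on which none of them majorizes $d$. Separation in $\mathbb{R}^F$ produces numbers $\theta_\lambda\ge0$ with
\[ \max_{\T}\sum_{\lambda\in F}\theta_\lambda|v_\lambda|^2=1,\qquad \sum_{\lambda\in F}\theta_\lambda\ell(\lambda)d(\lambda)>b.\]
By the maximum principle the first sum is at most $1$ on $\cD$. Since $v_\lambda(\lambda)=1$, we have $\theta_\lambda\le1$.

Form a random set $\Lambda'$ by including each $\lambda\in F$ independently with probability $\theta_\lambda$, and let $\Lambda=\{\lambda\in\Lambda':\Gamma_{\Lambda'}(\lambda)\le3\}$. Given that $\lambda\in\Lambda'$, the other points contribute at most $1$ to the expectation of $\Gamma_{\Lambda'}(\lambda)$. So $\lambda\in\Lambda$ with probability at least $\theta_\lambda/2$, and for some outcome $\sum_\Lambda\ell(\lambda)d(\lambda)>b/2$. For $z\in\cD$, let $\lambda_0\in\Lambda$ minimize $|1-\bar\lambda_0z|$. Then $|1-\bar\lambda\lambda_0|\le2|1-\bar\lambda z|$ for all $\lambda\in\Lambda$, whence $\Gamma_\Lambda(z)\le4\Gamma_\Lambda(\lambda_0)\le12$.
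\end{proof}

\subsection{The unavoidable singular part}
Suppose that $\|d\|_*<\infty$. We denote by $\nu_d$ the greatest lower bound, in the lattice of measures, of the singular parts of all harmonic majorants of $d$.

\begin{lem}\label{L:Sing}
Let $\|d\|_*<\infty$.
\begin{enumerate}[(a)]
\item Some harmonic majorant of $d$ has singular part at most $3\nu_d$.
\item Let $\sigma\ll\nu_d$ be a non-zero finite positive measure. There is $c_\sigma>0$ such that each annulus $\{s<|z|<1\}$ contains a sparse set $\Lambda$ with
\[ \sum_{\lambda\in\Lambda}\ell(\lambda)\min(d,P[\sigma])(\lambda)\ge c_\sigma.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The infimum $u$ of all harmonic majorants of $d$ satisfies Harnack's inequalities, so it is continuous and superharmonic. Write $u$ as the sum of a harmonic function $U\ge0$ and the Green potential of a measure $\gamma$, where $\int\ell\,d\gamma<\infty$. Since $U$ lies below every harmonic majorant of $d$, its singular part is at most $\nu_d$. By Harnack's inequality and \eqref{E:ReV},
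\begin{align*}
d\le u\le3A_{1/2}u&=3U+3\int\log\frac1{\max(1/2,\rho(\cdot,a))}\,d\gamma(a)\\
&\le3U+6\int\Re\widetilde v_a\,d\gamma(a).
\end{align*}
The last integral is finite at the origin and is an increasing limit of bounded harmonic functions. It is therefore quasi-bounded.

(b) Suppose not. By Lemma \ref{L:Sparse}, and since $P[\sigma]$ is locally bounded, for each $\eta>0$ we have $\min(d,P[\sigma])\le C_\eta+P[\tau_\eta]$ for a positive measure with $\|\tau_\eta\|<\eta$. If $d\le P[\tau]$ and $n\ge1$, then
\[ d\le n\min(d,P[\sigma])+P[(\tau-n\sigma)^+].\]
Hence $\nu_d\le n\tau_\eta+(\tau-n\sigma)^+$. Letting first $\eta\to0$ and then $n\to\infty$, we find that $\nu_d\perp\sigma$. This contradicts the hypothesis.
\end{proof}

\section{Removal of zeros}\label{S:Div}

\subsection{Standard facts}
From now on $X=\Po^t(\mu)$ is analytic, $M$ is an invariant subspace, and $1/t+1/t'=1$.

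\begin{enumerate}[(F1)]
\item $M$ is invariant under $\hil^\infty$. If $g\in X$ and $\chi\in\Le^{t'}(\mu)$, then $\int ug\chi\,d\mu=\int_\T ub\,dm$ for $u\in\hil^\infty$, where $b\in\Le^1(m)$ is the balayage of $g\chi\,d\mu$. So $u\mapsto ug$ is continuous from the weak-star to the weak topology, and $[ug]=[g]$ when $u$ is bounded and outer.
\item A norm bounded sequence in $M$ which converges pointwise in $\D$ converges weakly to an element of $M$. This follows from reflexivity and analyticity. Likewise, for each $a\in\D$ there is $g_a\in X$ with $\|g_a\|=1$ and $g_a(a)=e^{k(a)}$.
\item The operators $f\mapsto(f-f(a))/(z-a)$ are bounded on $X$ and depend analytically on $a\in\D$. So multiplication by $z-a$ is bounded below, and $\dim M/(z-a)M$ does not depend on $a$. It follows that if $M$ has index one, $f\in M$, and $Y$ is a finite part of the extra zeros of $f$, then
\[ f/q_Y\in M,\qquad q_Y(z):=\prod_{a\in Y}(z-a)\]
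(see \cite{Ric}). Also, a non-zero subspace $I(Z)$ has index one, and its common zeros are exactly $Z$.
\item Let $\sum\|F_j\|<\infty$ and $F=\sum\xi_jF_j$, where the $\xi_j$ are independent and uniformly distributed in $\D$. Then $\mathbb{E}|F_j(z)/F(z)|\le2$ whenever $F_j(z)\ne0$, because $\mathbb{E}|\xi_j+a|^{-1}\le2$ for all $a\in\mathbb{C}$.
\end{enumerate}

By (F3), (i) implies (ii) in both Theorem \ref{T:A} and Theorem \ref{T:B}. Moreover, a generator of a non-zero $I(Z)$ has zero sequence $Z$. So (ii) of Theorem \ref{T:A} implies (ii) of Theorem \ref{T:B}.

\subsection{Local estimates}
Let $\Be u=\int_0^1A_su\cdot2s\,ds$ be the Berezin transform. For a subharmonic $u$ with Riesz measure $\kappa_u$, Jensen's formula gives
\begin{equation}\label{E:Riesz}
\begin{split}
A_ru(z)&=u(z)+\int\log^+\frac r{\rho(z,a)}\,d\kappa_u(a),\\
\Be u(z)&=u(z)+\int L(\rho(z,a))\,d\kappa_u(a),
\end{split}
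\end{equation}
where $L(x)=\log(1/x)-(1-x^2)/2$. We have
\begin{equation}\label{E:L}
\tfrac14(1-x^2)^2\le L(x)-\log^+(r/x)\le C_r(1-x^2)^2,
\end{equation}
the left inequality for $r\le1/4$ and the right one for all $r$. We write $\kappa=\kappa_k$. Whenever they exist, $H_r$ and $H$ will denote harmonic majorants of $\delta_r$ and of $\Be k-k$, respectively.

\begin{lem}\label{L:Berezin}
If $\Df(r)<\infty$ for one $r$, then $H$ exists, and $\Df(s)<\infty$ for all $s$.
\end{lem}

\begin{proof}
By \eqref{E:Riesz}, $\kappa(\Delta(a,r/2))\le H_r(a)/\log2$. So by Fubini's theorem,
\[ \int(1-\rho(z,a)^2)^2d\kappa(a)\le C_r\int(1-\rho(z,a)^2)^2H_r(a)\frac{dA(a)}{\ell(a)^2}.\]
The right-hand side is a constant multiple of $\Be H_r(z)=H_r(z)$. Now use \eqref{E:L}, and the inequality $\log^+(s/x)\le C_sL(x)$.
\end{proof}

For $z$ in the box $Q$, put $\beta(z)=t^{-1}\log^+\int_Qe^{tk}d\mu$.

\begin{lem}\label{L:Local}
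For $s<1/2$ we have $\delta_s\le4s\exp(\delta_{1/2})$. If $\Df(r)<\infty$, then $\beta\le C_r+CH_r$.
\end{lem}

\begin{proof}
Let $\psi$ be analytic in $\Delta(a,r)$ with $\Re\psi=k$ on the boundary. If $\|f\|\le1$, then $|fe^{-\psi}|\le1$ in this disk. By the Schwarz lemma, the values of $fe^{-\psi}$ at $z$ and at $a$ differ by at most $2\rho(z,a)/r$. The same is then true of $e^{k-\Re\psi}$, which equals $e^{-\delta_r(a)}$ at $a$. Hence $\delta_s(a)\le\log(1+2se^{\delta_r(a)}/r)$ for $s<r$, which gives the first claim. It follows also that $e^k\le3|g_a|$ on $\Delta(a,re^{-\delta_r(a)}/4)$, so the $\mu$-integral of $e^{tk}$ over that disk is at most $3^t$. A box $Q$ is covered by $Cr^{-2}\exp(2\sup_QH_r)$ such disks.
\end{proof}

For $f\in X$, the harmonic function
\[ H_f(z)=\int\frac{1-|z\zeta|^2}{|1-\bar z\zeta|^2}|f(\zeta)|^td\mu(\zeta)\]
is the Poisson integral of the balayage of $|f|^td\mu$. It is quasi-bounded, and $H_f(0)=\|f\|^t$. Evaluation of $fv_z^{2/t}$ at $z$ gives $|f(z)|^t\le e^{tk(z)}\ell(z)H_f(z)$. Therefore
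\begin{equation}\label{E:Point}
\log|f|\le\tk+H_f,\qquad\text{where }\tk:=k+t^{-1}\log\ell.
\end{equation}
Since $\log\ell$ is superharmonic, we deduce, when $\Df$ is finite, that
\begin{equation}\label{E:Means}
A_r\log|f|\le\tk+H_f+H_r,\qquad \Be\log|f|\le\tk+H_f+H.
\end{equation}

\subsection{The division lemma}
Let $b_a=(1-v_a)/|a|$ be the usual Blaschke factor, with $b_0=z$, and set
\[ E_a=b_a\exp\big(\widetilde v_a+\ell(a)^2/2\big),\qquad E_Y=\prod_{a\in Y}E_a.\]
As $|a|\to1$ we have $E_a=1+O(\ell(a)^2)$ locally uniformly, so the product converges if $\sum_Y\ell(a)^2<\infty$. For finite $Y$, the function $E_Y/q_Y$ is invertible in $\hil^\infty$. Put
\[ L_Y=\sum_{a\in Y}L(\rho(\cdot,a)),\qquad N_Y=\sum_{a\in Y}(1-\rho(\cdot,a)^2)^2,\]
and note that $N_Y\le4\Gamma_Y$. From \eqref{E:ReV} and $|v_a|\le\ell(a)+|zv_a|$ we get
\begin{equation}\label{E:ELower}
\log|E_Y|\ge-L_Y+\Gamma_Y/4.
\end{equation}
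If $Y$ is part of the zero sequence of a given $f\in X$, we define its \textit{excess} by
\[ e_Y:=\big(\log|f|+L_Y-\tk+\beta\big)^+,\]
where $\log|f|+L_Y$ is extended to the points of $Y$ by continuity. The excess increases with $Y$.

\begin{lem}[\textbf{Division Lemma}]\label{L:Div}
Let $Y$ be a finite part of the zero sequence of $f\in X$, and let $u\in\hil^\infty$ satisfy $\log|u|\le\Gamma_Y/8-e_Y$ in $\D$. Then
\[ \|uf/E_Y\|^t\le C(1+\|f\|^t).\]
\end{lem}

\begin{proof}
Let $F=uf/E_Y$. By \eqref{E:ELower} we have $|F|\le e|f|$ on $\T$, and at all points of $\D$ where $L_Y\le1$. At the remaining points $N_Y\ge c$, by \eqref{E:L} with $r=1/2$, and
\[ |F|^t\le\ell\,e^{t(k-\beta)}e^{-\Gamma_Y/8}.\]
Since $\int_Qe^{t(k-\beta)}d\mu\le1$ for each box, these points contribute to $\|F\|^t$ at most
\begin{equation}\label{E:Bad}
C\sum_Q\sup_Q\big(\ell N_Ye^{-\Gamma_Y/8}\big)\le C\int_\D N_Ye^{-c\Gamma_Y}\frac{dA}{\ell}.
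\end{equation}
Fix $\zeta\in\T$ and put $\gamma(y)=\sum_Y\ell(a)^2(y+|1-\bar a\zeta|)^{-2}$. For $z=(1-y)\zeta$, the quantity $|1-\bar az|$ is comparable to $y+|1-\bar a\zeta|$. So $\Gamma_Y(z)\ge c\gamma(y)$, and
\[ \frac{N_Y(z)}{\ell(z)}=\sum_{a\in Y}\frac{\ell(a)^2\ell(z)}{|1-\bar az|^4}\le-C\gamma'(y).\]
On each radius, the integral in \eqref{E:Bad} is thus bounded by a constant multiple of $\int_0^1-\gamma'e^{-c\gamma}dy\le1/c$.
\end{proof}

\begin{proof}[Proof that (iii) implies (i) in Theorem \ref{T:B}]
Let $M$ have index one, let $f\in M\setminus\{0\}$, and let $Z$ be its sequence of extra zeros. By \eqref{E:Riesz} and \eqref{E:Means},
\[ \log|f|+L_Z\le\Be\log|f|\le\tk+H_f+H.\]
Hence $\sum_Z\ell(a)^2<\infty$, and by Lemma \ref{L:Local} the excess $e_Z$ has a harmonic majorant. For any such majorant $U$ we have
\begin{equation}\label{E:AllParts}
O_Uf/E_Y\in M,\qquad \|O_Uf/E_Y\|^t\le C(1+\|f\|^t),\qquad Y\subset Z.
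\end{equation}
This follows from (F3) and Lemma \ref{L:Div} for finite $Y$, and then from (F2) for all $Y$. The function $O_Uf/E_Z$ has no extra zeros.
\end{proof}

\section{Construction of a generator}\label{S:Gen}

\subsection{The aim}
In this section $M$ has index one, and we prove that (iii) implies (i) in Theorem \ref{T:A}. The generator will be $O_Uf/E_Z$, for a suitable choice of $f$ and $U$. The main difficulty is that $O_U$ may have a singular inner factor.

\subsection{Choice of the function}
The first step requires no condition on $\Df$.

\begin{prop}\label{P:Generic}
There is $f\in M$ such that the polynomial multiples of the functions $f/q_Y$ are dense in $M$. Here $Y$ runs through the finite parts of the sequence of extra zeros of $f$.
\end{prop}

\begin{proof}
Let $\{F_j\}$ be a sequence of non-zero functions dense in the unit ball of $M$, and let $m_n$ be normalized area measure on $\{1-1/n<|z|<1\}$. By (F4) and Fatou's lemma, almost every $f=\sum2^{-j}\xi_jF_j$ satisfies
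\[ \liminf_{n\to\infty}\int|F_j/f|\,dm_n<\infty\qquad\text{for all }j.\]
Fix such an $f$. Let $M_0\subset M$ be the closure of the multiples in the statement, which is an invariant subspace, and let $\chi\in\Le^{t'}(\mu)$ annihilate $M_0$. We fix $g=F_j$ and show that $\chi$ annihilates $g$. From here on, $n$ runs through a sequence along which $\int|g/f|\,dm_n$ is bounded.

Let $b$ be the balayage of $g\chi\,d\mu$, and choose a bounded outer function $u$ with $ub\in\Le^2(m)$. Then $u\chi$ annihilates $M_0$ too. Define
\[ F(\lambda)=\int\frac{g-(g/f)(\lambda)f}{z-\lambda}\,u\chi\,d\mu,\qquad F_-(\lambda)=\int\frac{\bar\lambda g}{1-\bar\lambda z}\,u\chi\,d\mu.\]
By the choice of $u$, the conjugate of $F_-$ is in $\hil^2$, and $F_-(0)=0$.

The function $F$ extends analytically to all of $\D$. Indeed, let $a$ occur $i\ge0$ times among the extra zeros of $f$, and put $f_a=f/(z-a)^i$. Replacing $f$ by $f_a$ changes the quotient in the definition of $F$ by a polynomial multiple of $f_a$, so it does not change $F$. Since $g/f_a$ is analytic at $a$, so is $F$, by (F3).

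For $h\in\{f,g\}$ let $T_h(\lambda)=\int p(\lambda,z)hu\chi\,d\mu(z)$, where
\[ p(\lambda,z)=\frac1{z-\lambda}+\frac{\bar\lambda}{1-\bar\lambda z}=\frac{\ell(\lambda)}{(z-\lambda)(1-\bar\lambda z)}.\]
Since $f/(1-\bar\lambda z)\in M_0$, we have almost everywhere in $\D$
\[ F+F_-=T_g-(g/f)T_f.\]
Put $T_h^*(r\zeta)=\bar\zeta\,(hu\chi w)(\zeta)$ for $\zeta\in\T$. We claim that
\begin{equation}\label{E:Jump}
\int|T_h-T_h^*|\,dm_n\to0.
\end{equation}
For $z\in\T$, $zp(\lambda,z)$ is the Poisson kernel. So we need only show that the part of $T_h$ coming from $z\in\D$ tends to zero in the mean. For $\lambda\notin\Delta(z,1/2)$ we have $|p|\le2\ell(\lambda)/|1-\bar\lambda z|^2$, and the circular means of this bound are at most $2$. On $\Delta(z,1/2)$ we have $|p|\le2/|z-\lambda|$, with area integral at most $C\ell(z)$, and this disk meets the support of $m_n$ only if $\ell(z)\le C/n$. Thus $\int|p(\lambda,z)|\,dm_n(\lambda)\le C$. This integral tends to $0$ for each fixed $z\in\D$, and \eqref{E:Jump} follows by dominated convergence.

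Now write
\[ F+F_-=(T_g-T_g^*)-\frac gf(T_f-T_f^*)+\Big(T_g^*-\frac gfT_f^*\Big).\]
By \eqref{E:Jump} and the Cauchy--Schwarz inequality, the first two terms tend to zero in $\Le^{1/2}(m_n)$, and the third is bounded there. The third term vanishes on radii ending where $w=0$. It tends to zero along almost every other radius, by the theorem of Aleman, Richter and Sundberg; the limits of $f$ are non-zero almost everywhere by Privalov's theorem. Consequently
\[ \int|F+F_-|^{1/3}dm_n\to0.\]
It follows that $F\in\hil^{1/3}$ and, by Fatou's lemma, that $F=-F_-$ almost everywhere on $\T$. Smirnov's theorem gives $F\in\hil^2$, and so $F_-=0$. This means that $\chi$ annihilates $[ug]$, which equals $[g]$.
\end{proof}

\subsection{A candidate generator}
Assume now that $\Df(0+)=0$, and choose the majorants $H_r$ so that $H_r(0)\to0$ as $r\to0$. Let $f$ be as in Proposition \ref{P:Generic}, with extra zeros $Z$. By Lemma \ref{L:Sing} there is a harmonic $U\ge e_Z$ whose singular part $\nu$ satisfies $\nu\le3\nu_{e_Z}$. Set
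\[ \Phi:=O_Uf/E_Z\in M.\]
Let $Y\subset Z$ be finite, and let finite sequences $Y_n$ increase to $Z\setminus Y$. The functions $\Phi E_{Y_n}\in[\Phi]$ are bounded in norm by \eqref{E:AllParts}, and they converge pointwise to $O_Uf/E_Y$. Hence $O_Uf/q_Y\in[\Phi]$. By Proposition \ref{P:Generic} we get $O_UM\subset[\Phi]$, and by (F1),
\begin{equation}\label{E:SM}
S_\nu M\subset[\Phi].
\end{equation}

It remains to remove $S_\nu$. The hypothesis $\Df(0+)=0$ is used in the next two lemmas. The first says that $\nu$ lives only where the zeros are abundant.

\begin{lem}\label{L:AC}
With $d=\min(N_Z,U)$, we have $\nu\ll\nu_d$.
\end{lem}

\begin{proof}
By \eqref{E:Riesz} and \eqref{E:L}, any $Y\subset Z$ satisfies
\begin{equation}\label{E:LY}
\log|f|+L_Y\le A_r\log|f|+C_rN_Y.
\end{equation}
We may take $C_r\ge1$. By \eqref{E:Means}, Lemma \ref{L:Local} and $e_Z\le U$, it follows that
\[ e_Z\le H_f+CH_r+C_r+C_rd.\]
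Write $H_r=P[\tau_r]$. Part (a) of Lemma \ref{L:Sing} gives $\nu_{e_Z}\le C\tau_r+3C_r\nu_d$. So the part of $\nu_{e_Z}$ singular with respect to $\nu_d$ has mass at most $CH_r(0)$, for every $r$.
\end{proof}

\begin{lem}[\textbf{Splitting of the Zeros}]\label{L:Split}
For each $\eta>0$ there are a partition $Z=Z_1\cup\dots\cup Z_J$ and a harmonic function $V$, with singular part of mass less than $\eta$, such that $e_{Z_i}\le V$ for all $i$.
\end{lem}

\begin{proof}
Distribute the points of $Z$ in each box as evenly as possible among $J$ classes. Since $\sum_Q\sup_{a\in Q}(1-\rho(z,a)^2)^2\le C$, we get $N_{Z_i}\le CN_Z/J+C$. For $r\le1/4$, the left inequality in \eqref{E:L} gives $N_Z\le4(\Be-A_r)\log|f|$. So by \eqref{E:LY},
\[ \log|f|+L_{Z_i}\le(1-\theta)A_r\log|f|+\theta\,\Be\log|f|+C_r,\qquad\theta=C_r/J.\]
If $\theta\le1$, then \eqref{E:Means} and Lemma \ref{L:Local} show that
\[ e_{Z_i}\le V:=H_f+CH_r+\theta H+C_r.\]
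Choose first $r$ and then $J$ so that $CH_r(0)+\theta H(0)<\eta$.
\end{proof}

\subsection{Trading zeros for singular mass}
Fix $\eta$, and let $Z_i$ and $V$ be as in Lemma \ref{L:Split}. The set
\[ \mathcal{J}=\{u\in\hil^\infty: uO_VM\subset[\Phi]\}\]
is a weak-star closed ideal by (F1), and it contains $S_\nu$ by \eqref{E:SM}. So $\mathcal{J}=S_\sigma\hil^\infty$ for a measure $0\le\sigma\le\nu$. We claim that $\sigma=0$.

Suppose not. By Lemma \ref{L:AC} and part (b) of Lemma \ref{L:Sing}, there are sparse sets $\Lambda_n\subset\{|z|>1-1/n\}$ with
\[ \sum_{\lambda\in\Lambda_n}\ell(\lambda)\min(N_Z,P[\sigma])(\lambda)\ge c_\sigma.\]
For one index $i$ and infinitely many $n$, the same holds with $Z_i$ and $c_\sigma/J$ in place of $Z$ and $c_\sigma$. Any fixed finite part of $Z_i$ contributes $o(1)$ to these sums. After passing to a subsequence, we can therefore find finite sequences $Y_n\subset Z_i\cap\{|z|>1-1/n\}$ with
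\[ \sum_{\lambda\in\Lambda_n}\ell(\lambda)\min(N_{Y_n},P[\sigma])(\lambda)\ge\frac{c_\sigma}{2J}.\]
Note that $E_{Y_n}\to1$ and $\Gamma_{Y_n}\to0$ locally uniformly. Define
\[ h_n=10^{-3}\sum_{\lambda\in\Lambda_n}\min(N_{Y_n},P[\sigma])(\lambda)\,\widetilde v_\lambda\in\hil^\infty.\]
The numbers $h_n(0)$ are positive and bounded away from zero. By \eqref{E:ReV}, \eqref{E:3G} and $N_{Y_n}\le4\Gamma_{Y_n}$,
\begin{equation}\label{E:hn}
0\le\Re h_n\le P[\sigma]+\Gamma_{Y_n}/8.
\end{equation}
Along a subsequence, $\Re h_n\to P[\sigma']$ for a measure with $0\le\sigma'\le\sigma$ and $\sigma'\ne0$. Then $S_\sigma e^{h_n}\to S_{\sigma-\sigma'}$ pointwise.

By \eqref{E:hn} and $e_{Y_n}\le V$, the Division Lemma applies to $Y_n$ and $u=O_VS_\sigma e^{h_n}$. Thus for each fixed finite $Y\subset Z$, the functions
\[ S_\sigma e^{h_n}O_V\cdot\frac{f}{q_YE_{Y_n}}\]
are bounded in norm for large $n$; here we use that division by $q_Y$ is bounded. They lie in $[\Phi]$, because $S_\sigma e^{h_n}\in\mathcal{J}$ and the last factor is in $M$. By (F2), their limit $S_{\sigma-\sigma'}O_Vf/q_Y$ lies in $[\Phi]$. Proposition \ref{P:Generic} now gives $S_{\sigma-\sigma'}\in\mathcal{J}$, which is a contradiction.

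So $O_VM\subset[\Phi]$. If $\theta_\eta$ is the inner factor of $O_V$, then $\theta_\eta g\in[\Phi]$ for all $g\in M$, by (F1). Since $\theta_\eta(0)>e^{-\eta}$, we have $\theta_\eta\to1$ pointwise as $\eta\to0$. By (F2) we conclude that $M=[\Phi]$. This proves that (iii) implies (i) in Theorem \ref{T:A}.

\section{Subspaces without a generator}\label{S:Nec}

\subsection{Dominant functions}
In this section we prove that (ii) implies (iii) in both theorems. In each case we take a function which is nearly as large as the space permits, and we delete from its zero sequence the points which lie near certain places where the defect is large. We denote the unit mass at $z$ by $\varepsilon_z$.

\begin{lem}[\textbf{Dominant Function}]\label{L:Dom}
Let $\tau_1,\tau_2,\ldots$ be finite positive measures with compact supports in $\D$. There is $f\in X$, with $\|f\|\le1$ and $f(0)\ne0$, such that the following hold for every $n$.
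\begin{enumerate}[(a)]
\item If $\|g\|\le1$, then $\int\log^+|g/f|\,d\tau_n\le Cn\|\tau_n\|$.
\item If $\tau_n\ge\sum_{\lambda\in\Lambda}\ell(\lambda)\varepsilon_{\lambda'}$, where $\Lambda$ is sparse and $\lambda'\in\Delta(\lambda,1/2)$, then
\[ \sum_{\lambda\in\Lambda}\ell(\lambda)\big(\tk-\log|f|\big)^+(\lambda')\le Cn\|\tau_n\|.\]
\end{enumerate}
\end{lem}

\begin{proof}
We put $\varepsilon_0$ first in the list, so that $f(0)\ne0$ will follow from (a). To prove (a) we may normalize $\|\tau_n\|=1$. Choose $f_n$ in the unit ball for which $\int\log|f_n|\,d\tau_n$ is within $1$ of its supremum over the ball, a finite number. Testing with $(f_n+\zeta g)/2$ and averaging over $\zeta\in\T$, we obtain
\[ \int\log^+|g/f_n|\,d\tau_n\le1+\log2,\qquad\|g\|\le1.\]
By (F4) and Markov's inequality, some $f=\sum2^{-n}\xi_nf_n$ satisfies $\int|f_n/f|\,d\tau_n\le2^{3n+1}$ for all $n$. Jensen's inequality gives $\int\log^+|f_n/f|\,d\tau_n\le Cn$, and (a) follows.

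For (b), let $F=\sum_\Lambda\xi_\lambda\ell(\lambda')^{1/t}v_{\lambda'}^2g_{\lambda'}$, with $g_{\lambda'}$ as in (F2). Since $\sum_\Lambda|v_{\lambda'}|^2\le C$ on $\cD$, H\"older's inequality gives $|F|^t\le C\sum_\Lambda\ell(\lambda')|g_{\lambda'}|^t$, so $\|F\|\le C$. By (F4), for some outcome
\[ \sum_{\lambda\in\Lambda}\ell(\lambda)\frac{e^{\tk(\lambda')}}{|F(\lambda')|}\le2\|\tau_n\|.\]
It remains to apply (a) to $F/C$.
\end{proof}

A function without zeros in a disk provides a harmonic minorant of $k$ there. Namely, let $g\in X$ have no zeros in $\Delta(\lambda,R)$, where $R\le1/2$. By \eqref{E:Point}, subtracting a suitable constant from $\log|g|$ gives a harmonic function $h$ with
\begin{equation}\label{E:Minor}
0\le k-h\le\tk-\log|g|+3H_g(\lambda)+C\qquad\text{in }\Delta(\lambda,R).
\end{equation}

\subsection{The case of infinite $\Df$}\label{S:NecB}
A large defect can be detected by four points.

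\begin{lem}\label{L:Four}
Each disk $\Delta(\lambda,R)$, $0<R<1$, contains points $\lambda^1,\ldots,\lambda^4$ such that
\[ \sum_{i=1}^4(k-h)(\lambda^i)\ge c\,\delta_{R/2}(\lambda)\]
for every harmonic function $h\le k$ in $\Delta(\lambda,R)$.
\end{lem}

\begin{proof}
We use only that $k$ is continuous and subharmonic, so after a M\"obius transformation we may take $\lambda=0$. Suppose that for any four points some harmonic minorant $h$ makes the sum at most $D$. It suffices to prove that $\delta_{R/2}(0)\le CD$.

Let $\delta(z,s)$ be the mean of $k$ over the boundary of the Euclidean disk $B(z,s)$, minus $k(z)$, and let
\[ \Theta=\sup\{\delta(z,s):B(z,2s)\subset B(0,R)\}<\infty.\]
Take a pair $(z,s)$ as in the supremum and $0<\eta<1/2$. Let $k_0$ be the harmonic function in $B(z,s)$ with boundary values $k$. Let $z_1,z_2,z_3$ be equally spaced on $\partial B(z,\eta s)$, and choose $h$ for the points $z,z_1,z_2,z_3$. The harmonic function $u=k_0-h$ is non-negative, and $u(z)\le\Theta+D$. From the Fourier expansion of $u$, its average over the $z_j$ differs from $u(z)$ by at most $3\eta^3u(z)$. Since $k-k_0=(k-h)-u$,
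\[ \frac13\sum_{j=1}^3(k-k_0)(z_j)-(k-k_0)(z)\le2D+3\eta^3\Theta.\]
Averaging over rotations of the triple gives $\delta(z,\eta s)\le2D+3\eta^3\Theta$.

Cover $B(z,s)$ by $C\eta^{-2}$ disks $B(z',\eta s/4)$ with $z'\in B(z,s)$. The pairs $(z',s/2)$ occur in the supremum, and $\kappa(B(z',\eta s/4))\le\delta(z',\eta s/2)/\log2$. Hence by Jensen's formula
\begin{align*}
\delta(z,s)&\le\delta(z,\eta s)+\log(1/\eta)\,\kappa(B(z,s))\\
&\le C\eta^{-2}\log(1/\eta)\,(D+\eta^3\Theta).
\end{align*}
With $\eta$ a small absolute constant we get $\Theta\le CD+\Theta/2$, and so $\delta_{R/2}(0)\le\Theta\le CD$.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii) in Theorem \ref{T:B}]
Assume that $\Df\equiv\infty$. Let $R\le1/4$ be a small number to be fixed below; the constants $C$ do not depend on it. By Lemma \ref{L:Sparse} and the local boundedness of $\delta_{R/2}$, we can choose inductively sparse sets $\Lambda_n$ and radii $1/2=s_0<s_1<\dots$ tending to $1$, such that
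\begin{equation}\label{E:Big}
\sum_{\lambda\in\Lambda_n}\ell(\lambda)\delta_{R/2}(\lambda)\ge n^n,
\end{equation}
and $\Delta(\lambda,1/2)\subset\{s_{n-1}<|z|<s_n\}$ for $\lambda\in\Lambda_n$. Let $\lambda^1,\ldots,\lambda^4$ be as in Lemma \ref{L:Four}, and put $\lambda^0=\lambda$. Let $\tau_n$ be the sum of normalized length on $s_n\T$ and $\sum_{\Lambda_n}\sum_{i=0}^4\ell(\lambda)\varepsilon_{\lambda^i}$, and take $f$ from Lemma \ref{L:Dom}.

Let $W_n$ consist of the zeros of $f$ in $\bigcup_{\Lambda_n}\Delta(\lambda,R)$, and let $Z$ consist of the zeros of $f$ which lie in no $W_n$. Suppose that $Z$ is the zero sequence of some $g\in X$, with $\|g\|=1$.

Put $\Sigma_n=\sum_{a\in W_n}\log(1/|a|)$, and let $B_n$ be the finite Blaschke product with zeros $W_1\cup\dots\cup W_n$. The function $u_n=\log|gB_n/f|$ is harmonic near $s_n\cD$, and $u_n\le\log|g/f|$. By the mean value property and part (a) of Lemma \ref{L:Dom}, its negative part satisfies
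\[ \int_\T u_n^-(s_n\zeta)\,dm(\zeta)\le T_n:=Cn+\log^+|f(0)/g(0)|+\Sigma_1+\dots+\Sigma_n.\]
The Poisson kernel of $s_n\D$ at $\lambda^i$ is at most $C|v_\lambda|^2/\ell(\lambda)$ on $s_n\T$. Since $\Lambda_n$ is sparse,
\begin{equation}\label{E:uminus}
\sum_{\lambda\in\Lambda_n}\ell(\lambda)u_n^-(\lambda^i)\le CT_n,\qquad 0\le i\le4.
\end{equation}
If $f$ has $n_\lambda$ zeros in $\Delta(\lambda,R)$, where $\lambda\in\Lambda_n$, then
\[ n_\lambda\log(1/R)\le-\log|B_n(\lambda)|\le\log^+|g/f|(\lambda)+u_n^-(\lambda).\]
As $\Sigma_n\le C\sum_{\Lambda_n}\ell(\lambda)n_\lambda$, we obtain $\Sigma_n\log(1/R)\le CT_n$. We fix $R$ so small that this gives $\Sigma_n\le T_n/2$. Then $T_n\le2T_{n-1}+C$, so $T_n=O(2^n)$.

Since $g$ has no zeros in $\Delta(\lambda,R)$ and $\log|f/g|\le u_n^-$, Lemma \ref{L:Four} and \eqref{E:Minor} give
\[ c\,\delta_{R/2}(\lambda)\le\sum_{i=1}^4\big(\tk-\log|f|+u_n^-\big)(\lambda^i)+12H_g(\lambda)+C.\]
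Multiply by $\ell(\lambda)$ and sum over $\Lambda_n$. By part (b) of Lemma \ref{L:Dom}, \eqref{E:uminus} and \eqref{E:Test}, the right-hand side becomes $O(2^n)$. This contradicts \eqref{E:Big}, so $Z$ is not a zero sequence.
\end{proof}

Theorem \ref{T:B} is now proved.

\subsection{A permanent singular factor}\label{S:Perm}
To finish the proof of Theorem \ref{T:A}, we may assume that $\Df$ is finite and $\Df(0+)>4c_0>0$, and we must find a subspace $I(Z)$ without a generator. From now on constants may depend on $\mu$ and on the fixed objects of the construction, but not on $n$.

\subsubsection{Localization near a null set}
By regularity of measures we can write
\[ \delta_{1/2}\le P[\nu]+N_0+P[\tau],\]
where $N_0>0$ is a constant, $\nu$ and $\tau$ are positive measures, $\nu$ is supported on a non-empty compact set $K\subset\T$ with $m(K)=0$, and $72\|\tau\|\le c_0$. Let $N\ge N_0$ and $r<1/2$. At a point where $P[\nu]\le N$, either $\delta_{1/2}\le3N$ or $\delta_{1/2}\le3P[\tau]$. So by Lemma \ref{L:Local},
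\[ \delta_r\le4re^{3N}+3P[\tau]\]
at such points. By \eqref{E:Test}, for small $r$ they contribute at most $c_0$ to the sum of $\ell\,\delta_r$ over any sparse set. On the other hand, by Lemma \ref{L:Sparse} some sparse set makes the full sum at least $2c_0$.

Put $R_n=\exp(-2^n)$. By what was just said, there are radii $r_n\le R_n^2$ and sparse sets $\Lambda_n$, on which $P[\nu]>2^n(N_0+3\|\nu\|)$, such that
\begin{equation}\label{E:Loc}
\sum_{\lambda\in\Lambda_n}\ell(\lambda)\delta_{r_n}(\lambda)\ge c_0,\qquad\sum_{\lambda\in\Lambda_n}\ell(\lambda)\le4\cdot2^{-n}.
\end{equation}
The second inequality is a consequence of \eqref{E:Test} applied to $P[\nu]$.

For $\lambda\in\Lambda_n$, let $k_0$ be the harmonic function in $\Delta(\lambda,R_n)$ with boundary values $k$. Choose $\lambda'$ with $\rho(\lambda,\lambda')=r_n$ and
\[ (k-k_0)(\lambda')\ge A_{r_n}(k-k_0)(\lambda)=\delta_{r_n}(\lambda)-\delta_{R_n}(\lambda).\]
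If $h\le k$ is harmonic in $\Delta(\lambda,R_n)$, then $k_0-h$ is non-negative and is at least $\delta_{R_n}(\lambda)$ at $\lambda$. By Harnack's inequality it is at least $(1-2R_n)\delta_{R_n}(\lambda)$ at $\lambda'$. Therefore
\begin{equation}\label{E:Dip}
(k-h)(\lambda')\ge\delta_{r_n}(\lambda)-2R_nH_{1/2}(\lambda).
\end{equation}

\subsubsection{A smooth subdomain}
Choose $\gamma\in C^\infty(\T)$ with zero set $K$ and $0\le\gamma\le\dist(\cdot,K)^2/8$, and let
\[ \Omega=\{r\zeta:\zeta\in\T,\ 0\le r<1-\gamma(\zeta)\}.\]
This is a smooth Jordan domain with $\partial\Omega\cap\T=K$. Let $\omega_z$ be its harmonic measure at $z$. On $\D\setminus\Omega$ we have $\ell(z)\le\dist(z,K)^2$, and so $P[\nu]\le\|\nu\|$. Harnack's inequality shows that $\Delta(\lambda,1/2)\subset\Omega$ for $\lambda\in\Lambda_n$. The Poisson kernel of a smooth domain satisfies
\[ \frac{d\omega_z}{d\omega_0}(\xi)\le C\,\frac{\dist(z,\partial\Omega)}{|z-\xi|^2},\]
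so $\ell(\lambda)\,d\omega_{\lambda'}\le C|v_\lambda|^2d\omega_0$. If $0\le\psi\in\Le^1(\omega_0)$ and $N>0$, we deduce that
\[ \sum_{\lambda\in\Lambda_n}\ell(\lambda)\int\psi\,d\omega_{\lambda'}\le4N2^{-n}+C\int(\psi-N)^+d\omega_0.\]
The same truncation, with \eqref{E:Test}, applies to the quasi-bounded functions $H_g$. Thus, as $n\to\infty$,
\begin{equation}\label{E:Vanish}
\sum_{\lambda\in\Lambda_n}\ell(\lambda)\int\psi\,d\omega_{\lambda'}\to0,\qquad\sum_{\lambda\in\Lambda_n}\ell(\lambda)H_g(\lambda)\to0.
\end{equation}

\subsubsection{The subspace}
Since $\omega_0(\T)=\omega_0(K)=0$, there are radii $0=s_0<s_1<\dots$ tending to $1$ such that
\[ \omega_0(\{|z|\ge s_n\})\le2^{-n},\qquad\omega^n(\Omega)\le2^{-n},\]
where $\omega^n$ is the harmonic measure of $\Omega\cap s_n\D$ at the origin. Apply Lemma \ref{L:Dom} to
\[ \tau_n=\sum_{\lambda\in\Lambda_n}\ell(\lambda)(\varepsilon_\lambda+\varepsilon_{\lambda'})+\omega_0|\{s_{n-1}\le|z|<s_n\}+\omega^n|\Omega,\]
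noting that $\|\tau_n\|\le C2^{-n}$. Let $W$ consist of the zeros of the resulting function $f$ in the union of all the disks $\Delta(\lambda,R_n)$, $\lambda\in\Lambda_n$, $n\ge1$. Let $Z$ consist of its other zeros.

The sequence $W$ satisfies the Blaschke condition. Indeed, by \eqref{E:Riesz} and \eqref{E:Means}, the number $n_\lambda$ of zeros in $\Delta(\lambda,R_n)$ obeys
\[ n_\lambda\log\frac1{2R_n}\le\big(\tk-\log|f|+H_f+H_{1/2}\big)(\lambda).\]
So $\sum_{\Lambda_n}\ell(\lambda)n_\lambda\le C2^{-n}$, by Lemma \ref{L:Dom} and \eqref{E:Test}. Let $B_W$ be the Blaschke product with zeros $W$.

For $g\in I(Z)$, the function $Tg=gB_W/f$ is analytic in $\D$, and $|Tg|\le|g/f|$. If $\|g\|\le1$, part (a) of Lemma \ref{L:Dom} shows that $\log^+|Tg|\in\Le^1(\omega_0)$. For $z\in\Omega$ and large $n$, subharmonicity in $\Omega\cap s_n\D$ and Harnack's inequality give
\[ \log^+|Tg(z)|\le\int\log^+|Tg|\,d\omega_z+C_z\int_\Omega\log^+|Tg|\,d\omega^n.\]
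The last term is $O(n2^{-n})$, again by Lemma \ref{L:Dom}. Hence $T$ maps $I(Z)$ into the Smirnov class $\mathcal{N}^+(\Omega)$. This class is an $F$-space with continuous point evaluations, so $T$ is continuous by the closed graph theorem.

\subsubsection{Finishing the proof}
Suppose that $I(Z)=[g]$, and let $\theta$ be the inner factor of $Tg$ in $\Omega$. The subspace $\theta\mathcal{N}^+(\Omega)$ is closed and contains $T(pg)=pTg$ for each polynomial $p$. So it contains the range of $T$. In particular it contains $B_{W\setminus W'}=T(f/B_{W'})$ for each finite $W'\subset W$. Then $|\theta(0)|\ge|B_{W\setminus W'}(0)|$, and the right-hand side tends to $1$ as $W'$ exhausts $W$. So $Tg$ is outer in $\Omega$. With $\psi=\log^+(1/|Tg|)\in\Le^1(\omega_0)$, it follows that
\[ \log|f/g|(z)\le-\log|Tg(z)|\le\int\psi\,d\omega_z,\qquad z\in\Omega.\]
The generator $g$ has zero sequence $Z$, so it has no zeros in the disks $\Delta(\lambda,R_n)$. By \eqref{E:Minor} and \eqref{E:Dip}, for $\lambda\in\Lambda_n$,
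\begin{align*}
\delta_{r_n}(\lambda)\le{}&\big(\tk-\log|f|\big)(\lambda')+\int\psi\,d\omega_{\lambda'}\\
&+2R_nH_{1/2}(\lambda)+3H_g(\lambda)+C.
\end{align*}
Multiply by $\ell(\lambda)$ and sum over $\Lambda_n$. The left-hand side is at least $c_0$ by \eqref{E:Loc}. The right-hand side tends to zero by Lemma \ref{L:Dom}, \eqref{E:Test}, \eqref{E:Loc} and \eqref{E:Vanish}. This contradiction completes the proof of Theorem \ref{T:A}.

\section{Concrete measures}\label{S:Ex}

\subsection{Standard area weights}
Let $\mu$ be as in part (i) of Theorem \ref{T:C}. There is a constant $C_1$ such that
\[ \|f\|\le C_1\|\varphi_af\|,\qquad f\in X,\ a\in\D.\]
Indeed, by subharmonicity the integral of $|f|^t(1-|z|)^\alpha$ over $\Delta(a,1/2)$ is at most a constant times its integral over $\Delta(a,3/4)\setminus\Delta(a,1/2)$.

Any $f\in X$ can now be written as $f=x_0g_a+\varphi_af_1$, where $|x_0|\le\|f\|$ and $\|f_1\|\le2C_1\|f\|$. By iteration, the $n$th Taylor coefficient of $f/g_a$ in the variable $\varphi_a$ has modulus at most $(2C_1)^n\|f\|$. Hence
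\[ e^{k(z)}\le\frac{|g_a(z)|}{1-2C_1\rho(z,a)},\qquad\rho(z,a)<\frac1{2C_1}.\]
In particular $g_a$ has no zeros in this disk, and so $\delta_r(a)\le-\log(1-2C_1r)$ for small $r$. Thus $\Df(r)=O(r)$, and part (i) follows from the corollary to Theorem \ref{T:A}.

\subsection{Area weights of faster decay}
If $\Df$ is finite, then $\kappa(\Delta(z,1/4))\le H_{1/2}(z)/\log2$. Integration against $dA/\ell^2$ over $\{|z|<(1+s)/2\}$ gives $\kappa(s\D)\le C/(1-s)$. By Jensen's formula,
\begin{equation}\label{E:Growth}
\int_\T k(r\zeta)\,dm(\zeta)=O\Big(\log\frac1{1-r}\Big),\qquad r\to1.
\end{equation}
We show that \eqref{E:Growth} fails for the measures in parts (ii) and (iii) of Theorem \ref{T:C}.

Given a positive harmonic function $u$ and a measurable set $E\subset\T$, let $F_\lambda$ be the bounded outer function with $\log|F_\lambda(\zeta)|=u(\bar\lambda\zeta)1_E(\zeta)$ on $\T$. Then $\log|F_\lambda(z)|\le u(\bar\lambda z)$ in $\D$. By Fubini's theorem, the mean of $\log|F_\lambda(\lambda)|$ over $|\lambda|=r$ equals $m(E)u(r^2)$. So
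\begin{equation}\label{E:Lower}
\int_\T k(r\zeta)\,dm(\zeta)\ge m(E)u(r^2)-\sup_{|\lambda|=r}\log\|F_\lambda\|.
\end{equation}
In part (ii), take $E=\{w=0\}$ and $u=N\log(2/|1-z|)$. For each $N$ the norms $\|F_\lambda\|$ are bounded in $\lambda$. Since $N$ is arbitrary, \eqref{E:Lower} contradicts \eqref{E:Growth}. This covers also the first weight in part (iii). For the second, take
\[ u=t^{-1}\Re(1-z)^{-1/2},\qquad E=\{\zeta\in\T:|1-\zeta|^4\le1-r\}.\]
For $|\lambda|=r$ we have $|F_\lambda|^tG\le1$ and $|F_\lambda|^tw\le1$. The right-hand side of \eqref{E:Lower} is therefore at least $c(1-r)^{-1/4}-C$.

It remains to see that the spaces in part (iii) are analytic. This is a simple case of Khrushchev's uniqueness theorem \cite{Khr}, and we include the argument. By subharmonicity, polynomials in the unit ball satisfy $\log|p(z)|\le C_2(1-|z|)^{-1/2}$. Suppose that such polynomials $p_n$ converge to $f$ in $\Le^t(\mu)$ and to zero in $\D$. Let $I$ be an arc on which $w$ is bounded below, with endpoints $\zeta_\pm$. The functions
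\[ p_n(z)\exp\Big(-C_2\sum_\pm(1-\bar\zeta_\pm z)^{-1/2}\Big)\]
are bounded in the Hardy space of exponent $t$ of the sector over $I$, and they tend to zero pointwise. They thus tend to zero weakly, so $f=0$ almost everywhere on $I$. Countably many such arcs cover almost all of $\{w>0\}$. Hence $f=0$, and Theorem \ref{T:C} is proved.

\subsection{The two conditions are different}\label{S:Gap}
Write $x+iy=i(1+z)/(1-z)$, so that $y$ is a positive harmonic function in $\D$, and $x=0$ on the diameter $(-1,1)$. Let $z_n$ be the point where $x+iy=4^n(4+i)$, and set
\[ d\mu=e^{-t|x|}dm+ds|(-1,1)+\sum_{n\ge1}\ell(z_n)\varepsilon_{z_n},\]
with $ds$ denoting length.

\begin{prop}
For this measure $\Po^t(\mu)$ is analytic, and $0<\Df(0+)<\infty$.
\end{prop}

\begin{proof}
For a polynomial $p$, the function $pe^{\mp(x+iy)}$ is bounded in the half-disk $\{\pm x>0\}$, and its $\Le^t(ds)$ norm on the boundary is at most $C\|p\|$. Hence
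\[ k\le|x|+t^{-1}\log\big(C/\dist(z,\T\cup\mathbb{R})\big).\]
We apply $A_{1/2}$ to the corresponding bound for $\log|p|$ and use $A_{1/2}|x|\le|x|+Cy$. This gives $\tk\le|x|+Cy+C$ in all of $\D$. A convergent sequence of polynomials which tends to zero in $\D$ does so, after multiplication by $e^{\mp(x+iy)}$, in the Hardy spaces of both half-disks. So the space is analytic.

For real $\xi$, let $u_\xi$ be the bounded harmonic function with boundary values $|x|$ where $|x-\xi|<|\xi|/2$, and $0$ elsewhere. The Poisson formula for the half-plane shows that $u_\xi\le y$ where $x=0$, that $u_\xi\le C_3y$ where $x=4y$, for some $C_3\ge1$, and that $u_\xi\ge|\xi|-2y$ where $x=\xi$. If $F\in\hil^\infty$ has $\log|F|=u_\xi-C_3y$, then $|F|^td\mu$ is dominated by a fixed Carleson measure, so $\|Fv_z^{2/t}\|^t\le C\ell(z)$. The choice $\xi=x(z)$ gives $\tk\ge|x|-Cy-C$. The two bounds on $\tk$ imply $\delta_{1/2}\le Cy+C$, so $\Df$ is finite.

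Finally, let $B$ be the Blaschke product of the interpolating sequence $\{z_n\}$, and let $\log|F_n|=u_{x(z_n)}-y$. The functions $BF_n$ are bounded in norm, and $A_r\log|BF_n|(z_n)\ge4^n+\log r-C$. The atom at $z_n$ forces $k(z_n)\le Cn$. Thus $\delta_r(z_n)\ge4^n+\log r-Cn$. By Harnack's inequality, each harmonic majorant $U$ of $\delta_r$ satisfies $U(z_n)\le C4^nU(0)$. Letting $n\to\infty$, we see that $\Df(r)$ is bounded below independently of $r$.
\end{proof}

In this space every part of a zero sequence is a zero sequence, and yet some subspace $I(Z)$ is not singly generated.

\end{document}
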